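\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\Sa}{S_{\rm A}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
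\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Diverging eigenvalues without graph norm separation]{Diverging eigenvalues in domain truncations without graph norm separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The asymptotic formula of Semor\'adov\'a and Siegl for diverging eigenvalues of truncated Schr\"odinger operators with complex potentials is given a short proof, including the remainder estimate. The proof rests on the classical Lax--Milgram theorem and one cut-off, and it needs no smallness condition on the gradient of the potential.
\end{abstract}

\maketitle

\section{Introduction}

When a Schr\"odinger operator $-\Delta+Q$ with a complex potential is restricted to a growing sequence of domains, some eigenvalues of the restrictions may run off to infinity. For instance, let
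\[
T_n=-\partial_x^2+\ii x^3 \quad\text{in } L^2((-s_n,s_n)),\qquad s_n\to+\infty,
\]
with Dirichlet boundary conditions. By the results of B\"ogli, Siegl and Tretter \cite{BST}, every eigenvalue of the operator on the whole line is approximated and no spurious finite limit points occur. Yet $T_n$ also has the eigenvalues
\begin{equation}\label{cubic}
\la_{k,n}=(3s_n^2)^{\frac23}\Big(\nu_k+\BigO_k\big(s_n^{-\frac53}\big)\Big)-\ii s_n^3,\qquad n\to\infty,
\end{equation}
where $\{\nu_k\}$ is the Dirichlet spectrum of $-\partial_x^2+\ii x$ in $L^2(\R_+)$.

Formula \eqref{cubic} is a special case of the main theorem of Semor\'adov\'a and Siegl \cite[Thm.~5.4]{SS}, which treats accretive potentials on domains with a conical corner in any dimension. Following an idea from \cite{BHHR}, they magnify the corner and show that the rescaled operators approach a complex Airy operator on a cone. Local models also govern related semiclassical problems, see \cite{AHe} for boundary points and \cite{ABM} for critical points of the potential.

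The proof in \cite{SS} depends on the separation of the graph norm,
\begin{equation}\label{sep}
\|\Delta u\|+\|Qu\|\ls\|(-\Delta+Q)u\|+\|u\|,
\end{equation}
which is derived from $|\nabla Q|\le\eps_\nabla|Q|^{3/2}+M_\nabla$ with $\eps_\nabla<2-\sqrt2$. It also uses the generalized representation theorem of \cite{AH}, the weighted coercivity of \cite{KRRS}, a resolvent identity with seven terms, and a separate estimate for the convergence rate of eigenvalues. We are not aware of another proof.

Our aim is to prove the same theorem without these tools, see Theorem~\ref{thm:main}. Two observations make this possible.
\begin{enumerate}[\upshape i), wide]
\item Let $q=1+Q$. If the test function is multiplied by a large constant plus $q/|q|$, the form of $-\Delta+q$ becomes coercive in the ordinary sense, whatever the size of $\eps_\nabla$. This gives our only a priori estimate, Lemma~\ref{lem:LM}.
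\item That estimate controls $|q|^{1/2}u$ rather than $qu$, which is too weak to compare the rescaled potential with its linear limit on the whole domain. Such a comparison is not needed. The hypothesis of the theorem says that the reciprocals of the two potentials, each shifted by $1$, differ by at most $\iota_n\to0$. We cut off no later than at the radius $\iota_n^{-1/2}$. Inside, the potentials themselves are close. Outside, both are large and the Airy eigenfunctions are far smaller than $\iota_n$. The single resulting inequality \eqref{key} yields both the norm resolvent convergence and the remainder estimate.
\end{enumerate}

Several ingredients come from earlier work. Multipliers that restore coercivity for complex potentials are due to Almog and Helffer \cite{AH}, and we use them in the manner of $\mathbb T$-coercivity \cite{BCZ}. The exponent $3/2$ was brought into this setting in \cite{KRRS}. Estimates close to Lemma~\ref{lem:LM}, for much more general operators, are in the recent paper of Gerhat and Siegl \cite{GS}. That weaker bounds than \eqref{sep} lead to weaker resolvent estimates is noted in \cite[Rem.~3.3]{SS}. The decay of eigenfunctions is proved by Agmon's method \cite{Ag}, and the final trace argument is Osborn's \cite{Os}, as in \cite{SS}. What we add is the shortened cut-off in ii) and the resulting reduction of the theorem to Lemma~\ref{lem:LM}. Our bound on the norm of the resolvent difference is weaker than the one in \cite[Cor.~3.6]{SS}, but this has no effect on the eigenvalue asymptotics.

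Section~\ref{sec:prelim} contains the a priori estimate and the decay of eigenfunctions. In Section~\ref{sec:pert} we compare the rescaled operators with the Airy operator, and in Section~\ref{sec:div} we state and deduce the theorem. Section~\ref{sec:rem} is not needed for the proof. It shows that the remainder estimate holds for each eigenvalue separately and recovers \eqref{cubic}.

\subsection{Notation}
The $L^2$-norm and the operator norm are both written $\|\cdot\|$. The ball $B_r$ is open and centered at $0$, and $\jx=(1+|x|^2)^{1/2}$. The constants implicit in $\ls$, $\gs$, $\approx$ and $\BigO$ never depend on $n$. Numbers of statements in \cite{SS} refer to the arXiv version of July 2021.

\section{Preliminaries}\label{sec:prelim}

\subsection{Schr\"odinger operators with complex potentials}
Let $\Sigma\subset\R^d$ be open and let $Q:\Sigma\to\C$ be measurable and bounded on bounded sets. The Dirichlet realization $S$ of $-\Delta+Q$ in $L^2(\Sigma)$ acts in the sense of distributions on
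\[
\Dom(S)=\{u\in H:(-\Delta+Q)u\in L^2(\Sigma)\},
\]
where
\[
H=\{u\in W_0^{1,2}(\Sigma):|Q|^{\frac12}u\in L^2(\Sigma)\}.
\]
The space $C_0^\infty(\Sigma)$ is dense in $H$ with its natural norm: first cut off at infinity, then approximate in $W^{1,2}$ within a fixed ball, on which $Q$ is bounded. Hence $S$ is the operator associated with the usual form on $H$, which is the definition used in \cite{SS}.

\begin{assumption}\label{asm:Q}
The potential $Q$ is locally Lipschitz in $\Sigma$ and bounded on bounded sets, $\Re Q\ge0$, and with some $K\ge0$
\begin{equation}\label{grad}
|\nabla Q|\le K|1+Q|^{\frac32}\quad\text{a.e.\ in }\Sigma.
\end{equation}
\hfill$\blacksquare$
\end{assumption}

We write $q:=1+Q$, so that $|q|\ge\Re q\ge1$, and we equip $H$ with the Hilbert norm given by $\|u\|_H^2:=\|\nabla u\|^2+\||q|^{1/2}u\|^2$.

\begin{lemma}\label{lem:LM}
Let Assumption~\ref{asm:Q} hold, let $|q|^{-1/2}f\in L^2(\Sigma)$ and $F\in L^2(\Sigma;\C^d)$. Then the equation $(-\Delta+q)u=f+\Div F$ in $\mathcal D'(\Sigma)$ has exactly one solution $u\in H$, and
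\[
\|u\|_H\le C_K\big(\||q|^{-\frac12}f\|+\|F\|\big)
\]
with $C_K$ depending only on $K$.
\end{lemma}

\begin{proof}
By density, the equation says that for all $v\in H$
\[
a(u,v):=\int_\Sigma\big(\nabla u\cdot\nabla\ov v+qu\ov v\big)\,\dd x
=\int_\Sigma\big(f\ov v-F\cdot\nabla\ov v\big)\,\dd x=:L(v).
\]
Here $|a(u,v)|\le\|u\|_H\|v\|_H$ and $|L(v)|\le(\||q|^{-1/2}f\|+\|F\|)\|v\|_H$. Put
\[
\Phi:=1+K^2+\frac{q}{|q|}.
\]
Then $1\le|\Phi|\le2+K^2$ and $|\nabla\Phi|\le|\nabla q|/|q|\le K|q|^{1/2}$. So multiplication by $\Phi$ and by $1/\Phi$ is bounded on $H$, with norms controlled by $K$. Since $\Re\ov\Phi\ge1+K^2$ and $\Re(q\ov\Phi)\ge|q|$,
\[
\Re a(u,\Phi u)\ge(1+K^2)\|\nabla u\|^2+\||q|^{\frac12}u\|^2-K\|\nabla u\|\,\||q|^{\frac12}u\|\ge\tfrac12\|u\|_H^2 .
\]
Apply the Lax--Milgram theorem to the form $a(u,\Phi v)$ and the functional $L(\Phi v)$, and note that $\Phi v$ runs through all of $H$.
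\end{proof}

In particular, $(S+1)^{-1}$ exists and is bounded from $L^2(\Sigma)$ to $H$. We always combine Lemma~\ref{lem:LM} with the product rule in the form
\begin{equation}\label{loc}
(-\Delta+q)(\eta u)=\eta\,(-\Delta+q)u+u\,\Delta\eta-2\Div(u\nabla\eta),\qquad u\in H,\ \ \eta\in C^\infty(\R^d).
\end{equation}

\subsection{Decay of eigenfunctions}\label{ssec:Airy}
From now on we fix an open cone $\Gamma\subset\R^d$ with vertex at $0$, a unit vector $\vartheta\in\R^d$ such that $\vartheta\cdot x\gs|x|$ in $\Gamma$, and $\omega\in[-\pi/2,\pi/2]$. The complex Airy operator $\Sa$ is the Dirichlet realization of $-\Delta+V$ in $L^2(\Gamma)$, where
\[
V(x):=\e^{\ii\omega}\,\vartheta\cdot x .
\]
The letters $q=1+V$ and $H$ henceforth refer to this operator. Assumption~\ref{asm:Q} holds with $K=1$, and $|q|\approx\jx$ in $\Gamma$. By Rellich's theorem $H$ is compactly embedded in $L^2(\Gamma)$, so $R:=(\Sa+1)^{-1}$ is compact. Thus the spectrum of $\Sa$ consists of isolated eigenvalues $\nu_k$. Their root spaces
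\[
X_k=\ker(\Sa-\nu_k)^{m_k},\qquad m_k=\dim X_k<\infty,
\]
are invariant under $R$.

\begin{lemma}\label{lem:decay}
For every $k$ there is $c_k>0$ such that
\begin{equation}\label{decay}
\exp\big(c_k|x|^{\frac32}\big)\,\phi\in L^2(\Gamma),\qquad\phi\in X_k .
\end{equation}
\end{lemma}

\begin{proof}
For $c,\eps\in(0,1]$ let $w:=c\jx^{3/2}/(1+\eps\jx^{3/2})$. For fixed $\eps$, both $w$ and $\nabla w$ are bounded. Uniformly in $c$ and $\eps$, we have $|\nabla w|\ls c\jx^{1/2}$ and $|\Delta w|\ls c$. Let $\phi\in\Dom(\Sa)$. Then $g:=\e^w\phi\in H$, and \eqref{loc} gives
\[
(-\Delta+q)g=\e^w(\Sa-\nu_k)\phi+\big(1+\nu_k+\Delta w+|\nabla w|^2\big)g-2\Div(g\nabla w).
\]
By Lemma~\ref{lem:LM}, with $C$ independent of $c$ and $\eps$,
\[
\|\jx^{\frac12}g\|\le C\Big(\|\e^w(\Sa-\nu_k)\phi\|+|1+\nu_k|\,\|g\|+c\,\|\jx^{\frac12}g\|\Big).
\]
Fix $c\le1/(4C)$. Outside a ball independent of $\eps$ we have $C|1+\nu_k|\le\frac14\jx^{1/2}$, and inside it $\e^w$ is bounded uniformly in $\eps$. Absorbing into the left-hand side, we get
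\[
\|\e^w\phi\|\le C_k\big(\|\e^w(\Sa-\nu_k)\phi\|+\|\phi\|\big)
\]
with $C_k$ independent of $\eps$. If $\phi\in X_k$, then $m_k$ applications of this inequality bound $\|\e^w\phi\|$ independently of $\eps$. Let $\eps\to0$ and use monotone convergence.
\end{proof}

\section{Perturbations in domain and potential}\label{sec:pert}

\begin{assumption}\label{asm:n}
The open sets $\Sigma_n\subset\Gamma$ and the potentials $Q_n:\Sigma_n\to\C$, $n\in\N$, have the following properties.
\begin{enumerate}[\upshape i), wide]
\item There are $r_n\to+\infty$ such that $\Sigma_n\cap B_{r_n+2}=\Gamma\cap B_{r_n+2}$.
\item Each $Q_n$ satisfies Assumption~\ref{asm:Q} on $\Sigma_n$, with $K$ independent of $n$.
\item As $n\to\infty$,
\[
\iota_n:=\left\|\frac{Q_n-V}{(Q_n+1)(V+1)}\right\|_{L^\infty(\Sigma_n)}\to0 .
\]
\end{enumerate}
\hfill$\blacksquare$
\end{assumption}

Let $S_n$ be the Dirichlet realization of $-\Delta+Q_n$ in $L^2(\Sigma_n)$, let $H_n$ be its form domain and let $q_n:=1+Q_n$. We regard $R_n:=(S_n+1)^{-1}\oplus0$ as an operator in $L^2(\Gamma)=L^2(\Sigma_n)\oplus L^2(\Gamma\setminus\Sigma_n)$. For a given $k$, let $c_k>0$ be \emph{any} constant for which \eqref{decay} holds, and put
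\[
\kappa_n:=\iota_n+\exp\big(-c_kr_n^{\frac32}\big).
\]

\subsection{Resolvent difference estimate}

\begin{proposition}\label{prop:res}
Under Assumption~\ref{asm:n}, as $n\to\infty$,
\[
\|R_n-R\|\to0,\qquad\|(R_n-R)|_{X_k}\|=\BigO_k(\kappa_n).
\]
\end{proposition}

\begin{proof}
Set
\[
\ell_n:=\min\big\{r_n,\ \iota_n^{-\frac12}\big\},
\]
with $\ell_n=r_n$ if $\iota_n=0$. Then $\ell_n\to+\infty$ and $|q_n^{-1}-q^{-1}|\le\iota_n\le\ell_n^{-2}$ in $\Sigma_n$. Let $n$ be large. In $\Sigma_n\cap B_{\ell_n+1}$ we have $\iota_n|q|\le1/2$, and hence $|q_n|\le2|q|$. In $\Sigma_n\setminus B_{\ell_n}$ we have $|q|^{-1}\ls\ell_n^{-1}$. Therefore
\begin{equation}\label{inout}
|q_n-q|\le2\iota_n|q|^2\ \text{ in }\Sigma_n\cap B_{\ell_n+1},\qquad
|q_n|^{-1}\ls\ell_n^{-1}\ \text{ in }\Sigma_n\setminus B_{\ell_n}.
\end{equation}
Choose $\xi_n\in C_0^\infty(B_{\ell_n+1};[0,1])$ with $\xi_n=1$ in $B_{\ell_n}$ and $|\nabla\xi_n|+|\Delta\xi_n|\ls1$. Let $\zeta_n$ be the characteristic function of $\R^d\setminus B_{\ell_n}$.

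Let $f\in L^2(\Gamma)$ and $u:=Rf$. Since $\Sigma_n$ and $\Gamma$ coincide in $B_{\ell_n+1}$, we have $\xi_nu\in H_n$. By \eqref{loc}, in $\Sigma_n$,
\[
(-\Delta+q_n)(\xi_nu-R_nf)=(\xi_n-1)f+(q_n-q)\xi_nu+u\,\Delta\xi_n-2\Div(u\nabla\xi_n).
\]
Lemma~\ref{lem:LM} and \eqref{inout} bound $\|\xi_nu-R_nf\|$, and $\|u-\xi_nu\|\le\|\zeta_nu\|$. Together they give
\begin{equation}\label{key}
\|(R-R_n)f\|\ls\ell_n^{-\frac12}\|\zeta_nf\|+\iota_n\|q^2\xi_nu\|+\|\zeta_nu\|.
\end{equation}

For arbitrary $f$ we have $\||q|^{1/2}u\|\ls\|f\|$. Hence
\[
\iota_n\|q^2\xi_nu\|\ls\ell_n^{-2}\ell_n^{\frac32}\|f\|,\qquad\|\zeta_nu\|\ls\ell_n^{-\frac12}\|f\|,
\]
and so $\|R-R_n\|\ls\ell_n^{-1/2}\to0$.

If $f\in X_k$, then $u\in X_k$ too. By \eqref{decay} and $\dim X_k<\infty$, the right-hand side of \eqref{key} is then $\BigO_k(\iota_n+\exp(-c_k\ell_n^{3/2}))\|f\|$. This is $\BigO_k(\kappa_n)\|f\|$, because either $\ell_n=r_n$ or
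\[
\exp\big(-c_k\ell_n^{\frac32}\big)=\exp\big(-c_k\iota_n^{-\frac34}\big)=\BigO_k(\iota_n).\qedhere
\]
\end{proof}

\subsection{Convergence of eigenvalues}

\begin{proposition}\label{prop:ev}
Let Assumption~\ref{asm:n} hold and fix $k$. For all large $n$, the spectrum of $S_n$ in a fixed small neighborhood of $\nu_k$ consists of exactly $m_k$ eigenvalues $\nu_k+\rho_{k,n}^{(j)}$, $j=1,\dots,m_k$, counted with algebraic multiplicity. As $n\to\infty$,
\begin{equation}\label{rho}
\rho_{k,n}^{(j)}\to0,\qquad
\frac1{m_k}\bigg|\sum_{j=1}^{m_k}\rho_{k,n}^{(j)}\bigg|=\BigO_k\Big(\iota_n+\exp\big(-c_kr_n^{\frac32}\big)\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $D$ be a closed disc centered at $(1+\nu_k)^{-1}$ that contains neither $0$ nor another point of $\sigma(R)$. Since $R_n\to R$ in norm, for large $n$ the circle $\partial D$ lies in the resolvent set of $R_n$, and
\[
E_n:=\frac1{2\pi\ii}\int_{\partial D}(z-R_n)^{-1}\,\dd z\ \longrightarrow\ E:=\frac1{2\pi\ii}\int_{\partial D}(z-R)^{-1}\,\dd z
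\]
in norm. Here $\Ran E=X_k$. Once $\|E_n-E\|\le1/2$, the two projections have the same rank, and $J_n:=E_n|_{X_k}$ is a bijection onto $\Ran E_n$ with $\|J_n^{-1}\|\le2$. As $E_n$ commutes with $R_n$ and $RX_k\subset X_k$, Proposition~\ref{prop:res} gives
\[
J_n^{-1}R_nJ_n=R|_{X_k}+J_n^{-1}E_n(R_n-R)|_{X_k}=R|_{X_k}+\BigO_k(\kappa_n).
\]
Since $0\notin D$, the operator $R_n$ is invertible on $\Ran E_n$, and its inverse there is $S_n+1$. Inverting the last equality, we obtain
\begin{equation}\label{matrix}
J_n^{-1}S_nJ_n=\Sa|_{X_k}+\BigO_k(\kappa_n).
\end{equation}
The eigenvalues of the $m_k\times m_k$ matrix on the left are, with multiplicities, the points $\la\in\sigma(S_n)$ with $(1+\la)^{-1}\in D$. The only eigenvalue of $\Sa|_{X_k}$ is $\nu_k$. The first claim in \eqref{rho} is thus the continuity of the eigenvalues of a matrix, and the second follows by taking the trace in \eqref{matrix}.
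\end{proof}

\section{Diverging eigenvalues in domain truncations}\label{sec:div}

\begin{assumption}\label{asm:div}
Let $\Omega_n\subset\R^d$, $n\in\N$, be open, let $\Omega:=\bigcup_n\Omega_n$ and $Q\in C^1(\ov\Omega)$. Let $x_n\in\ov\Omega$ be points with $\nabla Q(x_n)\ne0$ and put $\sigma_n:=|\nabla Q(x_n)|^{-1/3}$. Suppose that
\[
\Sigma_n:=\sigma_n^{-1}(\Omega_n-x_n),\qquad Q_n(x):=\sigma_n^2\big(Q(x_n+\sigma_nx)-Q(x_n)\big)
\]
satisfy Assumption~\ref{asm:n}, with $\Gamma$, $\vartheta$ and $\omega$ as in Section~\ref{ssec:Airy}.
\hfill$\blacksquare$
\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{asm:div} hold and let $T_n$ be the Dirichlet realization of $-\Delta+Q$ in $L^2(\Omega_n)$. Let $\nu_k$ be an eigenvalue of $\Sa$ of algebraic multiplicity $m_k$, and let $c_k>0$ be any constant as in \eqref{decay}. Then, for all large $n$, the operator $T_n$ has the eigenvalues
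\[
\la_{k,n}^{(j)}=|\nabla Q(x_n)|^{\frac23}\Big(\nu_k+\rho_{k,n}^{(j)}\Big)+Q(x_n),\qquad j=1,\dots,m_k,
\]
repeated according to algebraic multiplicity, and the remainders $\rho_{k,n}^{(j)}$ satisfy \eqref{rho}.
\end{theorem}

\begin{proof}
The unitary map $u\mapsto\sigma_n^{d/2}u(x_n+\sigma_n\,\cdot)$ from $L^2(\Omega_n)$ onto $L^2(\Sigma_n)$ transforms $T_n$ into $\sigma_n^{-2}S_n+Q(x_n)$. Apply Proposition~\ref{prop:ev}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Thm.~5.4]{SS}. There $\Gamma$ is a circular cone or a half-line, $x_n=(-s_n,0)$, and $r_n$ and $\iota_n$ have the same meaning as here. The inclusion $\Sigma_n\subset\Gamma$ is a standing hypothesis, made at the start of \cite[Sec.~5]{SS} and used through \cite[Asm.~3.5 i)]{SS}. The conditions $\Re Q_n\ge0$ and $|\nabla Q_n|\le\eps_\nabla|Q_n|^{3/2}+M_\nabla$ imposed in \cite[Asm.~5.3 iii)]{SS} imply \eqref{grad} with $K=\eps_\nabla+M_\nabla$. The restriction $\eps_\nabla<2-\sqrt2$ is not needed.
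\hfill$\blacksquare$
\end{remark}

\section{Remarks and examples}\label{sec:rem}

\subsection{Individual remainders}
The classical complex scaling argument, which also gives the spectrum of $\Sa$ in \cite[Ex.~5.2]{SS}, shows that $\Sa$ has no Jordan blocks. So it makes no difference whether $c_k$ in \eqref{decay} is defined through eigenfunctions or root functions, and the average in \eqref{rho} can be dropped.

\begin{proposition}\label{prop:ind}
We have $\Sa|_{X_k}=\nu_kI$ for every $k$. Consequently, in Theorem~\ref{thm:main}, $\rho_{k,n}^{(j)}=\BigO_k(\kappa_n)$ for each $j$.
\end{proposition}

\begin{proof}
For $z\in\C\setminus(-\infty,0]$, the forms $z^{-1/2}\|\nabla u\|^2+z^{1/2}\int_\Gamma\vartheta\cdot x\,|u|^2\,\dd x$ are closed and sectorial on the fixed domain $H$ and holomorphic in $z$. Such forms generate a holomorphic family of operators \cite[Thm.~VII.4.2]{Ka}. Hence $A(z):=z^{-2/3}(-\Delta+z\,\vartheta\cdot x)$ is a holomorphic family, and it has compact resolvent. A dilation of $\Gamma$ shows that $A(tz)$ and $A(z)$ are unitarily equivalent for $t>0$.

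Let $\la\in\sigma(A(z_0))$ and, for $z$ near $z_0$, let $P(z)$ be the Riesz projection of $A(z)$ for a small circle around $\la$. The functions $\Tr((A(z)-\la)^jP(z))$, $j\in\N$, are holomorphic, constant along rays and zero at $z_0$, so they vanish identically. Thus $\la$ remains the only eigenvalue inside the circle. The set $\{z:\la\in\sigma(A(z))\}$ is therefore open as well as closed, and $\sigma(A(z))$ does not depend on $z$.

It follows that $(A(z)-\la)P(z)$ is holomorphic in the whole slit plane. It vanishes for $z>0$, where $A(z)$ is self-adjoint, and hence everywhere. Since $\Sa=\e^{2\ii\omega/3}A(\e^{\ii\omega})$, the first claim follows. The second is then immediate from \eqref{matrix}.
\end{proof}

\subsection{Imaginary potentials in one dimension}
The regularity of $Q$ and the bound \eqref{grad} served only to construct $\Phi$ in Lemma~\ref{lem:LM}. If $\Im Q\ge0$, the constant $\Phi=1+\ii$ already gives $\Re a(u,\Phi u)\ge\|u\|_H^2$. Hence Theorem~\ref{thm:main} remains true when the gradient bound for $Q_n$ is replaced by $\Im Q_n\ge0$. This shortens the derivation of the eigenvalue formula of \cite[Thm.~5.7]{SS}, whose splitting of the interval we follow.

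\begin{example}
Let $Q(x)=-\ii U(-x)$ with $U\in C^1(\R;\R)\cap C^2((x_0,\infty))$, $x_0>0$. Let $\Omega_n=(-s_n,t_n)$ and $x_n=-s_n\to-\infty$. Suppose that, with some $\alpha\ge-1$ and for $x>x_0$,
\[
0<U'(x)\ls x^\alpha U(x),\qquad|U''(x)|\ls x^\alpha U'(x).
\]
Suppose also that $\Upsilon_n:=s_n^\alpha\,U'(s_n)^{-1/3}\to0$, that $(s_n+t_n)U'(s_n)^{1/3}\to+\infty$, and that $U\le(1-\delta)U(s_n)$ on $(-t_n,x_0]$ for some $\delta\in(0,1)$ and all large $n$. Then $\Gamma=\R_+$, $V(x)=\ii x$ and
\[
Q_n(x)=\ii\sigma_n^2\big(U(s_n)-U(s_n-\sigma_nx)\big),\qquad\sigma_n=U'(s_n)^{-\frac13},
\]
so that $\Re Q_n=0$ and $\Im Q_n\ge0$ for large $n$. We claim that $\iota_n\ls\Upsilon_n$.

If $x\le1/(2\Upsilon_n)$, then $\sigma_nx\le s_n^{-\alpha}/2\le s_n/2$. On $[s_n-\sigma_nx,s_n]$ we thus have $|U''/U'|\ls s_n^\alpha$ and $U'\approx U'(s_n)$. Taylor's formula yields $|Q_n(x)|\approx x$ and $|Q_n(x)-\ii x|\ls\Upsilon_nx^2$, which gives the claim in this range.

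If $x>1/(2\Upsilon_n)$, then $|Q_n(x)|\gs1/\Upsilon_n$. Indeed, for $s_n-\sigma_nx>x_0$ this follows from the previous case and the monotonicity of $U$. Otherwise $|Q_n(x)|\ge\delta\sigma_n^2U(s_n)\gs1/\Upsilon_n$. So in this range both $|1+Q_n|^{-1}$ and $|1+V|^{-1}$ are $\BigO(\Upsilon_n)$, and the claim is proved.

By Theorem~\ref{thm:main} and Proposition~\ref{prop:ind}, for large $n$ the operator $T_n$ has the eigenvalues
\[
\la_{k,n}=U'(s_n)^{\frac23}\Big(\nu_k+\BigO_k\big(\Upsilon_n+\exp(-c_kr_n^{\frac32})\big)\Big)-\ii U(s_n),
\]
where $r_n=(s_n+t_n)\sigma_n^{-1}-2$ (if $t_n=+\infty$, any $r_n\to+\infty$ will do). The choice $U(x)=x^3$, $\alpha=-1$, $t_n=s_n$ gives \eqref{cubic}.
\hfill$\blacksquare$
\end{example}

\end{document}
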